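\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\sX{\mathcal X}
\def\sH{\mathcal H}
\def\1{\mathbf 1}
\def\ee{\varepsilon}
\def\wh{\widehat}

\begin{document}

\title[Boundary Harnack principle without duality]{Boundary Harnack principle for diffusions with jumps without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Hunt process on a metric space whose jump kernel is locally comparable, off the diagonal, to a fixed measure. We give a necessary and sufficient condition for the non-scale invariant boundary Harnack principle (BHP) to hold on all open sets. We then show that the duality assumptions in a recent theorem of Chen and Wang can be removed if the constants $K(\rho)$ in the remaining assumptions at scale $\rho$ satisfy $\int_0^1\log\log K(\rho)\,d\rho<\infty$. The Green function bound may also be replaced by a Faber--Krahn inequality. An example shows that the $\log\log$ condition cannot be weakened. Finally we estimate the BHP constant in terms of the radius $R$. For $\Delta+\Delta^{\alpha/2}$ the best constant is of order $R^{-2(2-\alpha)}$ as $R\to0$.
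\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and motivation}

Let $X$ be a Hunt process on a locally compact separable metric space $(\sX,d)$. Write $B(x,r)$ for open balls and $\tau_U:=\inf\{t\ge0:X_t\notin U\}$. For open sets $D$ and $V$, let $\sH(D,V)$ be the class of functions $h:\sX\to[0,\infty)$ that vanish on $V\setminus D$ and are regular harmonic in $D\cap V$, that is, $h(x)=\E_xh(X_{\tau_{D\cap V}})$ for $x\in D\cap V$. A boundary Harnack principle (BHP) is an inequality
\begin{equation}\label{e:bhp}
f(x)g(y)\le C\,f(y)g(x)\qquad\hbox{for }f,g\in\sH(D,V),
\end{equation}
valid for $x,y\in D$ well inside $V$. It is scale invariant if, for balls $V$, the constant does not depend on the radius.

For Brownian motion the BHP depends on the geometry of $D$. It holds in Lipschitz domains \cite{A,Da,Wu} and can fail in twisted H\"older domains of low order \cite{BB}. Jumps change the picture. For the fractional Laplacian the BHP was proved in Lipschitz domains by Bogdan \cite{Bo} and in all open sets by Bogdan, Kulczycki and Kwa\'snicki \cite{BKK1}. Ros-Oton and Serra \cite{RS} treated stable-like operators in non-divergence form. Cao and Chen \cite{CC} obtained a scale invariant BHP in all open sets on metric spaces, without duality, when exit times and jumps are governed by the same scale function.

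A diffusive part typically separates these two scale functions. For $\Delta+\Delta^{\alpha/2}$ the scale invariant BHP holds in $C^{1,1}$ sets \cite{CKSV} and fails in narrow cones \cite{CW1}; see also \cite{LZ}. The paper \cite{CW1} also characterizes the scale invariant BHP in a given open set for processes in duality. The non-scale invariant BHP, on the other hand, survives in arbitrary open sets. Bogdan, Kumagai and Kwa\'snicki \cite{BKK2} proved it for dual pairs of doubly Feller processes with enough cut-off functions. Chen and Wang \cite[Theorem 1.7]{CW} recently proved it under the following weaker assumptions:
\begin{itemize}
\item[(A1)] Hunt's hypothesis and, in each ball $B$, weak duality with respect to a measure $m_B$, with absolutely continuous resolvents;
\item[(A2)] exit distribution estimates ${\bf(ED)}_\le$ for $X$ and ${\bf(\wh{ED})}_\le$ for its dual;
\item[(A3)] boundedness of the Green function off the diagonal;
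\item[(A4)] positivity and local comparability of the jump density.
\end{itemize}
Their constant is uniform in the centre of the ball if these assumptions are uniform and the mean exit times from balls are bounded (their (A5)).

The inequality \eqref{e:bhp} concerns $X$ alone, whereas constructing and estimating a dual process requires regularity of the coefficients. This suggests three questions. Which processes satisfy the BHP on all open sets? Can (A1) and ${\bf(\wh{ED})}_\le$ be deleted from the theorem of \cite{CW}? How does the constant depend on the radius? We answer them under a standing comparability assumption on the jump kernel.

\subsection{Main results}

Suppose that $X$ has L\'evy system $(J(x,dy),dt)$. Functions are universally measurable and vanish at the cemetery, and $m(h):=\int h\,dm$. Put $A(x,r,R):=\{y:r<d(x,y)<R\}$. For an open set $U$ put
$$
G_U(x,F):=\E_x\int_0^{\tau_U}\1_F(X_t)\,dt,\qquad
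\Theta_{x,\rho}(U):=\P_x\big(X_{\tau_{U\cap B(x,\rho)}}\in U\big)=\P_x(\tau_{B(x,\rho)}<\tau_U).
$$
Fix a relatively compact open set $\Omega$ with at least two points. Our standing assumption is the following.

\begin{itemize}
\item[\bf(J)] There are a finite measure $m$ on $\sX$ with $m(\sX\setminus\overline\Omega)>0$ and functions $k,K_0:(0,1]\to(0,\infty)$ such that, for $x\in\Omega$ and $\rho\in(0,1]$,
$$
k(\rho)\,m\le J(x,\cdot)\le K_0(\rho)\,m\qquad\hbox{on }\sX\setminus B(x,\rho).
$$
\end{itemize}
For an $\alpha$-stable-like kernel on $\R^n$ one takes $m(dy)=(1+|y|)^{-n-\alpha}dy$.

\begin{defn}
We say that \emph{the BHP holds in $\Omega$} if for every $\rho\in(0,1]$ there is $C=C(\rho)$ such that \eqref{e:bhp} holds for all open $D\subset\sX$, all open $V\subset\Omega$ and all $x,y\in D$ with $B(x,\rho)\cup B(y,\rho)\subset V$.
\end{defn}

Taking $V=B(z,R)$ gives the formulation of \cite{CW}, with any ratio less than one in place of $1/32$.

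\begin{defn}
In (ED), (TS) and (G) the inequality is required for all $\rho\in(0,1]$, all balls $B(x,\rho)\subset\Omega$ and all open $U\subset\Omega$. Each $K_i(\rho)$ is a finite constant, and $\delta\in(0,1]$ is fixed.
\begin{itemize}
\item[\bf(ED)] (Exit distribution.) $\Theta_{x,\rho}(U)\le K_1(\rho)\,\E_x\tau_{U\cap B(x,\rho)}$.
\item[\bf(TS)] (Thin sets.) $\Theta_{x,\rho}(U)\le K_2(\rho)\,m(U)^\delta$.
\item[\bf(G)] (Green measure.) $G_{B(x,\rho)}(x,F)\le K_3(\rho)\,m(F)^\delta$ for Borel $F\subset A(x,\rho/8,\rho/2)$.
\item[\bf(FK)] (Faber--Krahn.) $\sup_x\E_x\tau_U\le C\,m(U)^\delta$ for all open $U\subset\Omega$.
\item[\bf(GD)] (Green domination.) For every $z\in\Omega$ and every sufficiently small $r>0$ there is $C=C(z,r)$ such that
$$
G_U(x,F)\le C\int G_U(w,F)\,m(dw)
$$
for all open $U\subset B(z,r)$, all $x\in B(z,r/8)$ and all Borel $F\subset A(z,3r/4,r)$.
\end{itemize}
\end{defn}

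Condition (ED) is the half of (A2) that concerns $X$. Condition (G) with $\delta=1$ is (A3) at the centre of the ball. None of these conditions involves a dual process.

\begin{thm}\label{T1}
Under {\rm(J)} the following are equivalent.
\begin{enumerate}
\item[\rm(a)] The BHP holds in $\Omega$.
\item[\rm(b)] {\rm(ED)} and {\rm(GD)} hold.
\item[\rm(c)] For every $\rho\in(0,1/5]$ there is $C$ such that, whenever $D$ is open, $x\in D$, $B(x,5\rho)\subset\Omega$ and $h\in\sH(D,B(x,5\rho))$,
$$
C^{-1}m(h)\,\E_x\tau_{D\cap B(x,\rho)}\le h(x)\le C\,m(h)\,\E_x\tau_{D\cap B(x,\rho)}.
$$
\end{enumerate}
Each of them implies {\rm(TS)} with $\delta=1$.
\end{thm}

\begin{remark}\label{R1}
Suppose that (A1)--(A4) hold and that the measures $m_B$ are locally comparable to a single Radon measure, as in all the examples of \cite{CW}. Then (J), (ED) and (GD) hold in small balls; see Remark \ref{R2}. In this situation Theorem \ref{T1} recovers the BHP of \cite{CW} and supplies a necessary and sufficient form of it. In \cite{CW} the functions need only vanish at the regular points of $D^c$. Under Hunt's hypothesis the irregular points form a polar set, on which the functions may be redefined to be zero, so this makes no difference.
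\end{remark}

Condition (GD) is hard to check directly, so we look for simpler conditions. Call a function on $(0,1]$ \emph{moderate} if it is bounded above by a non-increasing $K:(0,1]\to[3,\infty)$ with
\begin{equation}\label{e:loglog}
\int_0^1\log\log K(\rho)\,d\rho<\infty .
\end{equation}
For instance, $\exp\exp(\rho^{-a})$ is moderate when $a<1$. Sums and products of moderate functions are moderate, and so is $K(\cdot/8)$ if $K$ is.

\begin{thm}\label{T2}
Suppose that {\rm(J)} holds with $K_0$ moderate and that {\rm(ED)} holds. Then the BHP holds in $\Omega$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] {\rm(TS)} holds with $K_2$ moderate;
\item[\rm(ii)] {\rm(G)} holds, and $K_1$ and $K_3$ are moderate;
\item[\rm(iii)] {\rm(FK)} holds and $K_1$ is moderate.
\end{enumerate}
\end{thm}

Case (ii) is the theorem of \cite{CW} without duality, and case (iii) also dispenses with the Green function bound. By Theorem \ref{T1}, conditions (ED) and (TS) are necessary, so in case (i) nothing is lost except for the growth restriction.

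\begin{cor}\label{C1}
Suppose that, for some $\gamma>0$, {\rm(J)} holds with $K_0(\rho)=C\rho^{-\gamma}$ and
\begin{equation}\label{e:EP}
\P_x(\tau_{B(x,\rho)}\le t)\le Ct\rho^{-\gamma}\qquad\hbox{for }x\in\Omega,\ \rho\in(0,1],\ t>0.
\end{equation}
If {\rm(FK)} holds, or {\rm(G)} holds with $K_3$ moderate, then the BHP holds in $\Omega$.
\end{cor}

One would like to drop the word ``moderate'' altogether. This is impossible, and \eqref{e:loglog} is the exact threshold.

\begin{thm}\label{T3}
Let $K:(0,1]\to[3,\infty)$ be non-increasing and violate \eqref{e:loglog}. There are a compact set $\sX\subset\R^2$, an irreducible Hunt process on $\sX$, a point $z\in\sX$ and an open set $D$ with $z\in\partial D$ such that, with $\Omega=B(z,2)$:
\begin{enumerate}
\item[\rm(i)] {\rm(J)}, {\rm(ED)} and {\rm(G)} hold with $k=\delta=1$, $K_0=1+K$, $K_1(\rho)=C\rho^{-2}$ and $K_3(\rho)=C+K(\rho/8)$, and \eqref{e:EP} holds with $\gamma=2$;
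\item[\rm(ii)] {\rm(A1)}, {\rm(A3)}, {\rm(A4)}, {\rm(A5)} and ${\bf(ED)}_\le$ of \cite{CW} hold;
\item[\rm(iii)] for no $R\in(0,1]$ and $C<\infty$ does \eqref{e:bhp} hold with $V=B(z,R)$ for all $x,y\in D\cap B(z,R/32)$.
\end{enumerate}
In particular, the theorem of \cite{CW} becomes false if ${\bf(\wh{ED})}_\le$ is simply deleted.
\end{thm}

Our last result concerns the constant. Let $\sX$ be unbounded with relatively compact balls, and let $\mu$ be a Radon measure with full support. Put $V(x,r):=\mu(B(x,r))$. Call an increasing function $\psi:(0,\infty)\to(0,\infty)$ a \emph{scale function} if, for some $c,\beta_1,\beta_2>0$,
\begin{equation}\label{e:scale}
c^{-1}(R/r)^{\beta_1}\le\psi(R)/\psi(r)\le c\,(R/r)^{\beta_2}\qquad\hbox{for }0<r\le R .
\end{equation}

\begin{thm}\label{T4}
Suppose that $V(x,\cdot)$ satisfies \eqref{e:scale} uniformly in $x$, that $\phi\le\phi_j$ are scale functions, and that
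\begin{equation}\label{e:Jphi}
J(x,dy)\asymp\frac{\mu(dy)}{V(x,d(x,y))\,\phi_j(d(x,y))}.
\end{equation}
Let $R_0\in(0,\infty]$. Suppose that for $x\in\sX$, $r\le2R_0$, $t>0$ and open $U\subset B(x,r)$,
\begin{equation}\label{e:EPFK}
\P_x(\tau_{B(x,r)}\le t)\le\frac{Ct}{\phi(r)},\qquad
\E_x\tau_U\le C\phi(r)\Big(\frac{\mu(U)}{V(x,r)}\Big)^\delta .
\end{equation}
Then there is $C'$ such that for all $z\in\sX$, $R\le R_0$, open $D$ and $f,g\in\sH(D,B(z,R))$,
\begin{equation}\label{e:sharp}
f(x)g(y)\le C'\Big(\frac{\phi_j(R)}{\phi(R)}\Big)^2f(y)g(x)\qquad\hbox{for }x,y\in D\cap B(z,R/2).
\end{equation}
\end{thm}

The theorem applies to the symmetric diffusions with jumps of \cite[Section 4.1]{CW}. For $\Delta+\Delta^{\alpha/2}$ and $R\le1$ it gives the constant $C'R^{-2(2-\alpha)}$, and this order is optimal (Subsection \ref{S:4.1}). When $\phi=\phi_j$ the bound is scale invariant, in agreement with \cite{CC}.

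\subsection{Idea of our approach}

The central object is the Carleson type estimate $h(x)\le Cm(h)$. That such an estimate, together with an exit estimate, gives a factorization of $h$ is the scheme of \cite[Lemmas 3.1 and 3.2]{BKK2}. In \cite{BKK2,CW} duality is what controls the paths that travel far inside $D$ without a long jump. We show that the Carleson estimate is equivalent to (GD), using a Feynman--Kac weight in the spirit of \cite{BKK2}. We also derive it from (TS) by an iteration over level sets. This iteration adapts Domar's proof \cite{Do} of Levinson's $\log\log$ theorem; see \cite{LP} for an elliptic version. Necessity is obtained by attaching a distant ball to $D$, in which harmonic functions can be estimated from the jump kernel. The counterexample consists of long chains of points on which the iteration just fails to close.

Theorems \ref{T1} and \ref{T2}(i) are proved in Section \ref{S:2}. Section \ref{S:3} contains the rest of Theorem \ref{T2}, Corollary \ref{C1} and Theorem \ref{T4}. Section \ref{S:4} gives examples and proves Theorem \ref{T3}.

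\section{Boundary Harnack principle}\label{S:2}

We assume (J) throughout this section.

\begin{lem}\label{L:jump}
There are a Borel set $\Xi\subset\sX\setminus\overline\Omega$ and a constant $c_0$ such that for $x\in\Omega$, $\rho\in(0,1]$, $\varphi\ge0$ and every stopping time $\sigma\le\tau_\Omega$,
\begin{gather}
c_0^{-1}\E_x\sigma\le\P_x(X_\sigma\in\Xi)\le c_0\,\E_x\sigma,\label{e:far}\\
\E_x[\varphi(X_\sigma);\,d(X_{\sigma-},X_\sigma)\ge\rho]\le K_0(\rho)\,m(\varphi)\,\E_x\sigma.\label{e:big}
\end{gather}
In particular $T:=\sup_x\E_x\tau_\Omega<\infty$. If $U\subset B(x,\rho)\subset\Omega$ is open and $\varphi=0$ on $B(x,2\rho)$, then
\begin{equation}\label{e:low}
\E_x\varphi(X_{\tau_U})\ge k(\rho)\,m(\varphi)\,\E_x\tau_U.
\end{equation}
\end{lem}

\begin{proof}
Choose $r_0\in(0,1]$ so that $\Xi:=\{y:d(y,\Omega)\ge r_0\}$ has $m(\Xi)>0$. By (J), $J(\cdot,\Xi)$ is bounded above and below by positive constants on $\Omega$. All three estimates now follow from the L\'evy system formula and (J).
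\end{proof}

Let $V\subset\Omega$ and $h\in\sH(D,V)$. By the strong Markov property, $h(x)=\E_xh(X_\sigma)$ for every stopping time $\sigma\le\tau_{D\cap V}$. Hence $\sH(D,V)\subset\sH(D,V')$ for open $V'\subset V$. The bounded functions $x\mapsto\E_x(h\wedge n)(X_{\tau_{D\cap V}})$ belong to $\sH(D,V)$ and increase to $h$. It therefore suffices to prove the estimates below for bounded $h$, and we do so without further mention.

We shall use the following intermediate condition.
\begin{itemize}
\item[\bf(CE)] For every $\rho\in(0,1]$ there is $C_*(\rho)$ such that $h(x)\le C_*(\rho)\,m(h)$ whenever $D$ is open, $B(x,\rho)\subset\Omega$ and $h\in\sH(D,B(x,\rho))$.
\end{itemize}

\begin{prp}\label{P:nec}
Suppose that the BHP holds in $\Omega$. For every $\rho\in(0,1]$ there is $C$ such that, whenever $x\in D$, $B(x,\rho)\subset\Omega$ and $h\in\sH(D,B(x,\rho))$,
\begin{equation}\label{e:UB}
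h(x)\le C\,m(h)\,\E_x\tau_{D\cap B(x,\rho)}.
\end{equation}
Consequently {\rm(CE)}, {\rm(ED)} and {\rm(TS)} with $\delta=1$ hold.
\end{prp}

\begin{proof}
Fix two balls $B(y_i,r)\subset\Omega$, $i=1,2$, with $r\le1$ and $d(y_1,y_2)\ge8r$. We may assume $\rho\le r$. One of the two centres, call it $y$, satisfies $d(x,y)\ge4r$. Put
$$
B'=B(y,r),\quad N=B(x,2r),\quad U=D\cap B(x,\rho),\quad W=U\cup B',\quad V=B(x,\rho)\cup B'.
$$
Then $d(N,B')\ge r$. Let $\varphi=h\1_{N\setminus B(x,\rho)}$ and
$$
f(w)=\E_w\varphi(X_{\tau_W}),\qquad g(w)=\P_w(X_{\tau_W}\in\Xi).
$$
Both functions belong to $\sH(W,V)$. The constants $c_i$ below do not depend on $x$, $D$ or $h$.

Let $S=\sup_{B'}f$. Stopping at $\tau_U$ shows that $f\le h+S$ on $U$, so $f\le h\1_N+S\1_U$ outside $B'$. For $w\in B'$, \eqref{e:big} gives
\begin{equation}\label{e:fw}
f(w)\le K_0(r)\,m(h)\,\E_w\tau_{B'}+S\,p(w),\qquad p(w):=\P_w(X_{\tau_{B'}}\in U).
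\end{equation}
By \eqref{e:big} and \eqref{e:far},
$$
p(w)\le K_0(r)m(\sX)\,\E_w\tau_{B'}\le c_1\P_w(X_{\tau_{B'}}\in\Xi)\le c_1(1-p(w)).
$$
Thus $p\le c_1/(1+c_1)$, and \eqref{e:fw} yields $S\le(1+c_1)K_0(r)T\,m(h)$. Inserting this and the first bound on $p$ into \eqref{e:fw}, we get
$$
f(y)\le c_2\,m(h)\,\E_y\tau_{B'}\le c_0c_2\,m(h)\,g(y).
$$
Since $g(y)>0$, the BHP gives $f(x)\le c_3\,m(h)\,g(x)$. Moreover, by \eqref{e:far} and \eqref{e:big},
$$
g(x)\le c_0\E_x\tau_W\le c_0\big(\E_x\tau_U+T\,\P_x(X_{\tau_U}\in B')\big)\le c_4\,\E_x\tau_U .
$$
Finally,
$$
h(x)\le f(x)+\E_x[h(X_{\tau_U});X_{\tau_U}\notin N]\le f(x)+K_0(r)\,m(h)\,\E_x\tau_U .
$$
This proves \eqref{e:UB}, and (CE) follows because $T<\infty$.

Now let $U\subset\Omega$ be any open set. The function $h(w)=\P_w(X_{\tau_{U\cap B(x,\rho)}}\in U)$ belongs to $\sH(U,B(x,\rho))$ and satisfies $h\le\1_U$. By \eqref{e:UB},
$$
\Theta_{x,\rho}(U)\le C\,m(U)\,\E_x\tau_{U\cap B(x,\rho)},
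$$
which gives both (ED) and (TS).
\end{proof}

\begin{lem}\label{L:GD}
{\rm(GD)} and {\rm(CE)} are equivalent.
\end{lem}

\begin{proof}
Assume (CE), and let $U,F,x$ be as in (GD) with $r\le1$ and $B(z,r)\subset\Omega$. Then $G_U(\cdot,F)\in\sH(U,B(z,3r/4))$ and $B(x,r/2)\subset B(z,3r/4)$. So (GD) holds with $C=C_*(r/2)$.

Conversely, assume (GD) at $(z,r)$, where $r\le1$ and $B(z,r)\subset\Omega$. Let $h\in\sH(D,B(z,r))$, $U=D\cap B(z,r)$, $\tau=\tau_U$ and $\Sigma=A(z,3r/4,r)$. For $\lambda>0$ set
$$
L_t=\int_0^t\1_\Sigma(X_s)\,ds,\qquad h_\lambda(w)=\E_w\big[e^{-\lambda L_\tau}h(X_\tau)\big].
$$
From $1-e^{-\lambda L_\tau}=\int_0^\tau\lambda\1_\Sigma(X_t)e^{-\lambda(L_\tau-L_t)}dt$ and the Markov property,
$$
h(w)-h_\lambda(w)=\int_\Sigma\lambda h_\lambda(u)\,G_U(w,du)\qquad\hbox{for all }w.
$$
Hence for $x\in U\cap B(z,r/8)$, (GD) gives $h(x)-h_\lambda(x)\le Cm(h-h_\lambda)\le Cm(h)$.

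As $\lambda\to\infty$, $h_\lambda(x)$ tends to $\E_x[h(X_\tau);L_\tau=0]$. The set $\Sigma$ is open and the paths are right continuous. So on $\{L_\tau=0\}$ we have $d(X_t,z)\le3r/4$ for all $t<\tau$. If also $h(X_\tau)>0$, then $X_\tau\notin B(z,r)$, and $X$ makes a jump of length at least $r/4$ at time $\tau$. By \eqref{e:big},
$$
h(x)\le\big(C+K_0(r/4)T\big)\,m(h)\qquad\hbox{for }x\in B(z,r/8).
$$
Given $\rho$, the set $\{x:B(x,\rho)\subset\Omega\}$ is compact. Cover it by finitely many balls $B(z,r/8)$ as above with $r\le\rho/2$. For $x\in B(z,r/8)$ we have $B(z,r)\subset B(x,\rho)$, and (CE) follows.
\end{proof}

\begin{prp}\label{P:fac}
{\rm(ED)} and {\rm(CE)} imply statement {\rm(c)} of Theorem \ref{T1}.
\end{prp}

\begin{proof}
Let $V=B(x,5\rho)$, $h\in\sH(D,V)$ and $U=D\cap B(x,\rho)$. By (CE), $h\le C_*(\rho)m(h)$ on $B(x,4\rho)$. If $X_{\tau_U}\in B(x,2\rho)$ and $h(X_{\tau_U})>0$, then $X_{\tau_U}\in D\cap\Omega$. We apply (ED) to this event and \eqref{e:big} to the event $X_{\tau_U}\notin B(x,2\rho)$. This gives the upper bound
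\begin{equation}\label{e:upper}
h(x)\le\big(C_*(\rho)K_1(\rho)+K_0(\rho)\big)\,m(h)\,\E_x\tau_U .
\end{equation}

Let $Q=\{w:d(w,x)\le2\rho\}$ and $I=m(h\1_{Q^c})$. By \eqref{e:low},
\begin{equation}\label{e:lower}
h(x)\ge k(\rho)\,I\,\E_x\tau_U .
\end{equation}
It remains to prove $m(h)\le CI$. As $m$ is finite, it suffices to show that $M:=\sup_Qh\le CI$.

Put $W=(D\cap V)\setminus Q$ and $h'(w)=\E_w(h\1_{Q^c})(X_{\tau_W})$. Then $h'\in\sH(W,V)$ and $h'\le h\1_{Q^c}$, so $m(h')\le I$. Let $w\in D$ with $3\rho\le d(w,x)<4\rho$. The ball $B(w,\rho)$ lies in $V\setminus Q$. Hence $h'(w)\le C_*(\rho)I$ by (CE), and
$$
\P_w(X_{\tau_W}\in Q)\le p:=\Theta_{w,\rho}(\Omega).
$$
By (ED) and \eqref{e:far},
$$
p\le c_0K_1(\rho)\,\P_w(X_{\tau_{B(w,\rho)}}\in\Xi)\le c_0K_1(\rho)(1-p).
$$
So $p\le q$ for a constant $q=q(\rho)<1$, and $h(w)\le C_*(\rho)I+qM$.

Now start the process in $Q\cap D$ and stop it on leaving $D\cap B(x,3\rho)$. Applying \eqref{e:big} to the exits beyond $B(x,4\rho)$, we obtain
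$$
M\le C_*(\rho)I+qM+K_0(\rho)TI .
$$
Since $M<\infty$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{P:nec} and Lemma \ref{L:GD}, (a) implies (b) and (TS). By Lemma \ref{L:GD} and Proposition \ref{P:fac}, (b) implies (c). Applying (c), with $\rho/5$ in place of $\rho$, to $f$ and $g$ at $x$ and $y$ gives (a).
\end{proof}

\begin{remark}\label{R2}
We justify Remark \ref{R1}. Let the $m_B$ be locally comparable to $m_0$, and let $\Omega=B(z_0,R)$ be a small ball about a non-isolated point. By (A4) and a finite covering of $\overline\Omega$, (J) holds with $m=m_0$ on $B(z_0,2R)$ and $m=J(z_0,\cdot)$ elsewhere. A finite covering and \eqref{e:big} turn ${\bf(ED)}_\le$ into (ED). Next let $B=B(z,2r)$ and let $U\subset B(z,r)$ be open. Inequality (2.6) in the proof of \cite[Lemma 2.2]{CW}, whose derivation does not use that the centre is a boundary point, shows that the Green function satisfies
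$$
G^B_U(x,y)\le c\,\E_y\wh\tau^B_U=c\int G^B_U(w,y)\,m_B(dw)
$$
for $x\in B(z,r/8)$ and $y\in A(z,3r/4,r)$. Integrating in $y$ gives (GD).
\end{remark}

The next proposition takes the place of duality.

\begin{prp}\label{P:domar}
Suppose that {\rm(TS)} holds, and that $K_0,K_2\le K$ for a non-increasing $K\ge3$ satisfying \eqref{e:loglog}. Then {\rm(CE)} holds, with $C_*(\rho)$ depending only on $\rho$, $\delta$, $K$ and an upper bound for $T$.
\end{prp}

\begin{proof}
Let $h\in\sH(D,B(x,\rho))$ be bounded. By homogeneity we may assume $m(h)\le1$. Put $\theta=1/(1+\delta)$. We first claim that
\begin{equation}\label{e:step}
h(w)\le(3+T)K(s)M^\theta\quad\hbox{if }s\le1,\ B(w,2s)\subset B(x,\rho)\hbox{ and }M\ge1\vee\sup_{B(w,2s)}h .
\end{equation}
Let $\lambda=M^\theta$. We may assume $h(w)>\lambda$. The set $\{h>\lambda\}\cap B(w,2s)$ lies in $D$ and has measure at most $1/\lambda$. By outer regularity it is contained in an open set $W\subset D\cap B(w,2s)$ with $m(W)\le2/\lambda$. Let $\sigma=\tau_{W\cap B(w,s)}$. Split $h(w)=\E_wh(X_\sigma)$ according as $X_\sigma$ lies in $B(w,2s)\setminus W$, in $W$, or outside $B(w,2s)$. By (TS) and \eqref{e:big},
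$$
h(w)\le\lambda+K(s)(2/\lambda)^\delta M+K(s)T.
$$
Since $\lambda^{-\delta}M=M^\theta\ge1$, this proves \eqref{e:step}.

Let $\ell_i$ be the length of the interval $\{s\in(0,1):\log K(s)>\theta^{-i/2}\}$. By \eqref{e:loglog}, $\sum_{i\ge1}\ell_i<\infty$. Choose $N$ so large that the numbers $s_n=\ell_{n+N}+2^{-n-N}$, $n\ge0$, satisfy $2\sum_ns_n\le\rho$. As $K$ is non-increasing, $\log K(s_n)\le\theta^{-(n+N)/2}$. Put
$$
r_n=2\sum_{i<n}s_i,\qquad M_n=1\vee\sup\{h(w):d(w,x)\le r_n\}.
$$
By \eqref{e:step}, $M_n\le(3+T)K(s_n)M_{n+1}^\theta$. The sequence $M_n$ is bounded, so iteration gives
$$
\log M_0\le\sum_{n\ge0}\theta^n\big(\log(3+T)+\theta^{-(n+N)/2}\big)<\infty .
$$
Since $h(x)\le M_0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Combine Propositions \ref{P:domar} and \ref{P:fac} with Theorem \ref{T1}.
\end{proof}

\section{Exit distribution estimates}\label{S:3}

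We now give sufficient conditions for (TS) and (ED).

\begin{prp}\label{P:TS}
Assume {\rm(J)} and {\rm(ED)}. If {\rm(FK)} holds, then {\rm(TS)} holds with $K_2=CK_1$. If {\rm(G)} holds, then {\rm(TS)} holds with
$$
K_2(\rho)=K_1(\rho/8)K_3(\rho)+K_0(\rho/8)\,T\,m(\sX)^{1-\delta}.
$$
\end{prp}

\begin{proof}
The first assertion is immediate. For the second, let $B=B(x,\rho)$, $\Sigma=A(x,\rho/8,\rho/2)$ and $\sigma=\tau_{U\cap B(x,\rho/4)}$. On the event $\{\tau_B<\tau_U\}$ we have $X_\sigma\in U$ and $d(X_\sigma,x)\ge\rho/4$. By \eqref{e:big},
$$
\P_x\big(X_\sigma\in U\setminus B(x,3\rho/8)\big)\le K_0(\rho/8)\,T\,m(U).
$$
If instead $w=X_\sigma\in B(x,3\rho/8)$, then $B(w,\rho/8)\subset\Sigma$, and the process must leave this ball before it leaves $U$. By (ED) this has probability at most
$$
K_1(\rho/8)\,\E_w\tau_{U\cap B(w,\rho/8)}\le K_1(\rho/8)\,G_B(w,U\cap\Sigma).
$$
Finally, $\E_xG_B(X_\sigma,U\cap\Sigma)\le G_B(x,U\cap\Sigma)\le K_3(\rho)m(U)^\delta$.
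\end{proof}

The next estimate is essentially \cite[Proposition 3.1]{CC}, which is proved there by a box method. We include a different, short proof. It does not use (J).

\begin{lem}\label{L:ED}
Let $B=B(x,\rho)$ satisfy $\sup_w\E_w\tau_B<\infty$. Suppose that for some $\Lambda,\gamma>0$ and all $w\in B$, $s\in(0,1]$ and $t>0$,
$$
\P_w(\tau_{B(w,s\rho)}\le t)\le\Lambda s^{-\gamma}t,\qquad J(w,\sX\setminus B(w,s\rho))\le\Lambda s^{-\gamma}.
$$
Then $\Theta_{x,\rho}(U)\le8^{\gamma+1}\Lambda\,\E_x\tau_{U\cap B}$ for every open set $U$.
\end{lem}

\begin{proof}
Put $a=8^{\gamma+1}$, $b=2^{\gamma+1}$, $\tau=\tau_{U\cap B}$, $B_n=B(x,2^{-n}\rho)$ and
$$
\psi(w)=\P_w(X_\tau\in U)-a\Lambda\,\E_w\tau .
$$
Then $\psi\le1$, and $\psi=0$ off $U$. On $U\cap B$, $\psi$ is a difference of bounded excessive functions of the killed process. So $t\mapsto\psi(X_t)$ is a.s.\ right continuous on $[0,\tau)$; see \cite[Section II.2]{BG}. We show by induction that $\psi\le b^{-n}$ on $B_n$. This gives $\psi(x)\le0$, which is the assertion.

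The case $n=0$ is clear. Assume the claim up to $n$, and let $w\in B_{n+1}$ with $\psi(w)>0$. Set
$$
\sigma'=\tau_{B(w,2^{-n-2}\rho)},\qquad\sigma=\sigma'\wedge\inf\{t\ge0:\psi(X_t)\le0\}.
$$
Then $\sigma\le\tau$, so
\begin{equation}\label{e:psi}
\psi(w)=\E_w\psi(X_\sigma)-a\Lambda\,\E_w\sigma .
\end{equation}
On $\{\sigma<\sigma'\}$ we have $\psi(X_\sigma)\le0$. Hence for every $t>0$,
$$
\E_w[\psi(X_\sigma);X_\sigma\in B_n]\le b^{-n}\P_w(\sigma=\sigma')\le b^{-n}\big(\Lambda2^{(n+2)\gamma}t+t^{-1}\E_w\sigma\big).
$$
With $t=2b^{-n}/(a\Lambda)$, the right side is at most $b^{-n-1}+\frac a2\Lambda\E_w\sigma$.

If $X_\sigma\in\sX\setminus B_n$, let $i\le n$ be the least index with $X_\sigma\notin B_i$. Then $\psi(X_\sigma)\le b^{1-i}$, and the jump at time $\sigma$ has length at least $2^{-i-2}\rho$. By the L\'evy system formula,
$$
\E_w[\psi(X_\sigma);X_\sigma\notin B_n]\le\sum_{i=0}^nb^{1-i}2^{(i+2)\gamma}\Lambda\,\E_w\sigma\le\tfrac a2\Lambda\,\E_w\sigma .
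$$
Substituting both bounds into \eqref{e:psi} gives $\psi(w)\le b^{-n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii), (iii) and Corollary \ref{C1}]
Proposition \ref{P:TS} reduces cases (ii) and (iii) to case (i). In the corollary we have $J(w,\sX\setminus B(w,\rho))\le Cm(\sX)\rho^{-\gamma}$. So Lemma \ref{L:ED} gives (ED) with $K_1(\rho)=C\rho^{-\gamma}$, and Theorem \ref{T2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Constants in this proof do not depend on $z$, $R$ or $D$. Let $\Omega=B(z,R)$, $\ee=\phi(R)/\phi_j(R)\le1$, $r(u)=R\vee d(z,u)$ and
$$
m(du)=\frac{\phi_j(R)\,\mu(du)}{V(z,r(u))\,\phi_j(r(u))}.
$$
Then $m=\mu/V(z,R)$ on $\Omega$, and summing over dyadic annuli gives $m(\sX)\le C$. For $w\in\Omega$ we have $d(w,u)\le2r(u)$. If moreover $d(w,u)\ge\rho R$ with $\rho\le1$, then $r(u)\le2d(w,u)/\rho$.

From now on measure distance in units of $R$ and time in units of $\phi(R)$. By \eqref{e:Jphi} and \eqref{e:scale}, (J) holds with $k(\rho)=c\ee$ and $K_0(\rho)=C\rho^{-\gamma}$ for some large $\gamma$. By \eqref{e:EPFK}, both \eqref{e:EP} and (FK) hold, and in particular $T\le C$. Lemma \ref{L:ED} and Propositions \ref{P:TS} and \ref{P:domar} now give (ED) and (CE) with constants independent of $z$ and $R$.

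Let $h\in\sH(D,\Omega)$ and $x\in D\cap B(z,1/2)$. For $\rho\le1/10$, the set $Q=\{w:d(w,x)\le2\rho\}$ lies in $B(z,3/4)$, where $h\le C_*(1/4)m(h)$. By the lower bound in \eqref{e:scale} for $V(x,\cdot)$, we can fix $\rho$, independently of $x$, $z$ and $R$, so that $C_*(1/4)m(Q)\le1/2$. Then $m(h\1_{Q^c})\ge m(h)/2$, and \eqref{e:upper} and \eqref{e:lower} yield
$$
c\,\ee\,m(h)\,\E_x\tau_{D\cap B(x,\rho)}\le h(x)\le C\,m(h)\,\E_x\tau_{D\cap B(x,\rho)}.
$$
Applying this to $f$ and $g$ at $x$ and $y$ proves \eqref{e:sharp}.
\end{proof}

\section{Examples}\label{S:4}

\subsection{Symmetric diffusions with jumps and the optimal constant}\label{S:4.1}

Let $X$ be a symmetric process satisfying the heat kernel estimates ${\rm HK}(\phi_c,\phi_j)$ on a volume doubling and reverse doubling space, as in \cite[Proposition 4.2]{CW}. Put $\phi=\phi_c\wedge\phi_j$. The heat kernel then satisfies $p(t,x,y)\le C/V(x,\phi^{-1}(t))$. By results of \cite{CKW}, recalled in \cite[Lemmas 4.5, 4.7 and 4.8]{CW}, we have $\E_x\tau_{B(x,r)}\le C\phi(r)$, the estimate \eqref{e:Jphi} holds, and the first bound in \eqref{e:EPFK} holds for any finite $R_0$.

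We check the second bound in \eqref{e:EPFK}. Let $d_1$ be the upper exponent of $V$, let $\eta=\mu(U)/V(x,r)$, and let $s=Lr\eta^{1/d_1}$ with $L$ a large constant. If $s\le r$, then for $w\in U$,
$$
\P_w(X_{\phi(s)}\in U)\le C\eta\,(r/s)^{d_1}\le1/2 .
$$
The Markov property gives $\E_x\tau_U\le2\phi(s)\le C\phi(r)\eta^\delta$ for some $\delta>0$. If $s>r$, then $\eta\ge L^{-d_1}$, and we use $\E_x\tau_{B(x,r)}\le C\phi(r)$.

Thus \eqref{e:sharp} holds. In particular the constant is uniform in $z$, without the additional lower bound on the volume of balls assumed for this purpose in \cite[Proposition 4.2]{CW}. The exponent $2$ cannot be lowered.

\begin{prp}
Let $X$ have generator $\Delta+\Delta^{\alpha/2}$ on $\R^n$, where $0<\alpha<2$, and let $R\le1$. Let $C(R)$ be the least constant for which \eqref{e:bhp} holds with $V=B(0,R)$ for all open $D$ with $0\in\partial D$ and all $x,y\in D\cap B(0,R/32)$. Then $C(R)\asymp R^{-2(2-\alpha)}$.
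\end{prp}

\begin{proof}
The upper bound is \eqref{e:sharp} with $\phi(R)=R^2$ and $\phi_j(R)=R^\alpha$. For the lower bound, rescale so that $V=B(0,1)$ and the generator is $\Delta+\ee\Delta^{\alpha/2}$, with $\ee=R^{2-\alpha}$. Let
$$
D_+=\{x_1>0\},\qquad D_-=\{x_1<-1/100\},\qquad D=D_+\cup D_-,\qquad x_\pm=\pm e_1/50,
$$
and let $f_\pm(w)=\P_w(X_{\tau_{D\cap V}}\in D_\pm)$. These functions belong to $\sH(D,V)$.

Started at $x_\pm$, the process stays within $1/200$ of the path $x_\pm\pm2te_1$, $0\le t\le1$, with probability bounded below uniformly in $\ee\le1$. So $f_\pm(x_\pm)\ge c$. To pass from $D_\mp$ to $D_\pm$ without leaving $D$, it needs a jump of length at least $1/100$. So $f_\pm(x_\mp)\le C\ee\sup_w\E_w\tau_V\le C\ee$. Hence $C(R)\ge c\ee^{-2}$.
\end{proof}

\subsection{Non-symmetric diffusions with jumps in non-divergence form}

The processes of \cite[Section 4.2]{CW} satisfy the hypotheses of Corollary \ref{C1}. This follows from the assumptions there on the jump kernel and from \cite[Proposition 4.11 and Lemma 4.16]{CW}. Constructing and estimating their duals is therefore unnecessary.

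For stable-like jumps one can go further. On $\R^n$ consider
$$
\mathcal Lf(x)=\sum_{i,l}a_{il}(x)\partial_{il}f(x)+b(x)\cdot\nabla f(x)+\int\big(f(x+u)-f(x)-\nabla f(x)\cdot u\1_{\{|u|\le1\}}\big)j(x,u)\,du .
$$
Here $j(x,u)\asymp|u|^{-n-\alpha}$ with $0<\alpha<2$, the coefficients $a$ and $b$ are bounded and measurable, and $a$ is only non-negative definite. Let $X$ be any Hunt process that solves the martingale problem for $\mathcal L$ on $C_b^2(\R^n)$, with jump kernel $j(x,y-x)\,dy$.

In any ball $\Omega$, (J) holds with $K_0(\rho)=C\rho^{-n-\alpha}$. Dynkin's formula for a smooth cut-off function gives \eqref{e:EP} with exponent $2$. If $w\in U$, then at least half of the ball of volume $2|U|$ about $w$ lies outside $U$. So $J(w,U^c)\ge c|U|^{-\alpha/n}$, and the L\'evy system formula gives $\E_x\tau_U\le C|U|^{\alpha/n}$. This implies (FK). By Corollary \ref{C1}, the BHP holds in every ball. This includes the degenerate L\'evy processes of \cite[Section 4.3]{CW}, for Gaussian parts of any rank.

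\subsection{A process for which the BHP fails}

In this subsection we prove Theorem \ref{T3}.

\smallskip
\emph{The space.} For $n\ge1$ let $\ee_n=2^{-n-3}$ and $a_{n,i}=\ee_n^{2^i}$, $i\ge0$. We often omit the index $n$. Thus $a_{i+1}=a_i^2$ and $\sum_ia_i\le2\ee_n$.

Let $\ell_i$ be the length of the interval $\{s\in(0,1):K(s)\ge a_{i+1}^{-3}\}$. Now $\log\log a_{i+1}^{-3}$ equals $i\log2$ plus a constant, and \eqref{e:loglog} fails. Hence every $\ell_i$ is positive and $\sum_i\ell_i=\infty$. So the numbers $\rho_i=2^{-n}\wedge(\ell_i/2)$ satisfy
$$
K(\rho_i)\ge a_{i+1}^{-3},\qquad\sum_i\rho_i=\infty .
$$
Let $N_n$ be the least integer with $\sum_{i<N_n}\rho_i\ge1$. Choose $0<\eta_i<2^{-n-1}\wedge a_i^2$ with $K(\eta_i)\ge a_i^{-3}$. For $0\le i\le N_n$ define
$$
x_{n,i}=\Big(\sum_{l<i}\rho_l,\ 2^{-n}\Big),\qquad y_{n,i}=x_{n,i}+(0,\eta_i).
$$
Let $\sX$ consist of all these points and the segment $\Gamma=[0,3]\times\{0\}$. It is compact, and the points outside $\Gamma$ are isolated. Set $m(\{x_i\})=a_i^3$ and $m(\{y_i\})=a_i$. These atoms have total mass at most $1/2$. On $\Gamma$ let $m$ be the multiple of length that makes $m(\sX)=1$. Put $z=(0,0)$ and $D=\{x_{n,i}:n\ge1,\ 0\le i\le N_n\}$.

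\smallskip
\emph{The process.} On $\Gamma$ let $Y$ be reflecting Brownian motion. From $x_i$, let $Y$ jump to $y_i$ at rate $a_i^{-2}$ and, if $i<N_n$, to $x_{i+1}$ at rate $1$. The points $y_i$ are absorbing for $Y$. To obtain $X$, run $Y$ until an independent exponential time $S$ of rate $2$. At time $S$, kill the process with probability $1/2$. Otherwise restart it from the law $m$, and repeat.

Then $X$ is an irreducible Hunt process, and its lifetime is exponential with mean $1$. Off the diagonal, $J(x,\cdot)$ is $m$ plus the jump kernel of $Y$. With respect to $m$, the latter has density $a_{i+1}^{-3}\le K(\rho_i)$ at $(x_i,x_{i+1})$ and density $a_i^{-3}\le K(\eta_i)$ at $(x_i,y_i)$. This gives (J) with $k=1$ and $K_0=1+K$, for all $x\in\sX$. It also gives (A4) with $m_B=m$. Assumption (A5) follows from the bound on the lifetime.

The jump $x_i\to y_i$ leaves $B(x_i,\rho)$ only if $\rho\le\eta_i\le a_i^2$, and then its rate is at most $1/\rho$. All other jumps, together with killing, occur at total rate at most $3$. With the standard estimate for Brownian motion, we get for all $x\in\sX$ and $\rho\le1$
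$$
\P_x(\tau_{B(x,\rho)}\le t)\le Ct\rho^{-2},\qquad J(x,\sX\setminus B(x,\rho))\le C\rho^{-2}.
$$
By Lemma \ref{L:ED}, (ED) holds with $K_1(\rho)=C\rho^{-2}$ for all balls of $\sX$ and all open $U$. Since $\Theta_{x,\rho}(U)$ decreases in $\rho$ and exit times increase with the set, ${\bf(ED)}_\le$ follows as well.

\smallskip
\emph{Duality.} Let $Y^1$ be $Y$ killed at rate $1$. Define $\wh Y^1$ as follows. On $\Gamma$ it coincides with $Y^1$. It jumps from $y_i$ to $x_i$ at rate $1$, and from $x_{i+1}$ to $x_i$ at rate $a_i^{-3}$. At each isolated point it is killed at the rate that makes its total rate of leaving equal to that of $Y^1$. These killing rates are non-negative, because $a_i^{-3}\le a_{i+1}^{-2}$. We have
$$
m(\{x_i\})\,a_i^{-2}=m(\{y_i\}),\qquad m(\{x_i\})=m(\{x_{i+1}\})\,a_i^{-3}.
$$
So $Y^1$ and $\wh Y^1$ are in duality with respect to $m$. In particular $m$ is excessive for $Y^1$.

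The process $X$ arises from $Y^1$ by adding the bounded symmetric operator $u\mapsto m(u)-u$ to the generator. Adding the same operator to the generator of $\wh Y^1$ gives a dual Hunt process. Both resolvents are absolutely continuous with respect to $m$. Every point is regular for itself, so only the empty set is semipolar. Duality passes to the processes killed on leaving a ball, as noted after (A1) in \cite{CW}. Thus (A1) holds.

\smallskip
\emph{The Green function.} Let $G^0(x,\cdot)$ be the expected occupation measure of $Y$ up to time $S$. The expected number of restarts is one, and $m$ is excessive for $Y^1$. Therefore
$$
G_\sX(x,\cdot)=G^0(x,\cdot)+mG^0\le G^0(x,\cdot)+m .
$$
On $\Gamma$ the density of $G^0$ is bounded and continuous. The probability that $Y$ passes from $x_i$ to $x_{i+1}$ before $S$ is $q_i=(a_i^{-2}+3)^{-1}\le a_{i+1}$. Hence for $l<i$,
$$
G^0(x_l,\{x_i\})\le a_i\cdot a_i^2=m(\{x_i\}),\qquad G^0(x_l,\{y_i\})\le a_i=m(\{y_i\}).
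$$
The only other off-diagonal term is $G^0(x_i,\{y_i\})\le1\le K(\eta_i)\,m(\{y_i\})$. So the Green function is at most $C+K(\rho)$ at distances at least $\rho$. This gives (G) and (A3), and completes the proof of (i) and (ii).

\smallskip
\emph{Failure of the BHP.} Let $p_i=q_0\cdots q_{i-1}$, with $p_0=1$. We have $\prod_{l<i}a_l^2=a_i^2/\ee_n^2$ and $\prod_l(1+3a_l^2)\le2$. Therefore
\begin{equation}\label{e:sum}
p_i\ge\frac{a_i^2}{2\ee_n^2},\qquad\sum_i\frac{m(\{x_i\})}{p_i}\le4\ee_n^3 .
\end{equation}
Fix $R\in(0,1]$, and let $U=D\cap B(z,R)$ and $E=[2,3]\times\{0\}$. Take $n$ so large that $x=x_{n,0}$ and $y=x_{n+1,0}$ lie in $B(z,R/32)$. Let $\nu$ be the first index with $x_{n,\nu}\notin B(z,R)$; it exists because the $n$th chain has length at least $1$. The functions
$$
f(w)=\P_w(X_{\tau_U}=x_{n,\nu}),\qquad g(w)=\P_w(X_{\tau_U}\in E)
$$
belong to $\sH(D,B(z,R))$.

Let $\pi(w)$ be the probability that $Y$, started at $w$, stays in $U$ up to time $S$. Decomposing at $S$, we find
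$$
f=f_0+\tfrac12m(f)\,\pi,\qquad g\ge\tfrac12m(E)\,\pi,
$$
where $f_0(x_{n,i})=p_\nu/p_i$ for $i\le\nu$, and $f_0=0$ elsewhere. Integrating the first identity and using \eqref{e:sum} gives $m(f)\le2m(f_0)\le8\ee_n^3p_\nu$. Now $f(x)\ge p_\nu$ and $g(x)\le1$, while $f_0(y)=0$ and $\pi(y)>0$. Consequently
$$
\frac{f(x)g(y)}{f(y)g(x)}\ge\frac{p_\nu\,m(E)}{m(f)}\ge\frac{m(E)}{8\ee_n^3}.
$$
The right side tends to infinity with $n$. This proves (iii), and with it Theorem \ref{T3}.\qed

\end{document}
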